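\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Larkin bound at the depinning transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An elastic interface pushed through a random medium stops in the first metastable state that it meets. We prove that, on any finite network, the heights of this state obey the same Gaussian concentration bound as in Larkin's linear model. For Gaussian media the constant is optimal. The same holds for the critical force of a finite sample. For the quenched Edwards--Wilkinson model on $\Z^d$, we deduce the bounds $\zeta\le(4-d)_+/2$ and $\nu\le\max(2/d,1/2)$ on the roughness and correlation length exponents, and we confirm the prediction that the upper critical dimension for roughness is four. Long-range elasticity is treated as well. The proof averages out the disorder one site at a time, acting on a level set of the observable instead of on the observable itself.
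\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Domain walls, contact lines and crack fronts are elastic objects driven through impurities. Their standard model is the \emph{quenched Edwards--Wilkinson equation}
\begin{equation}\label{qew}
\partial_t u_x=\Delta u_x+f-F_x(u_x),\qquad x\in\Z^d,
\end{equation}
where $f$ is an applied force and $F_x(h)$ is a random pinning force felt at site $x$ and height $h$. The interface stops when $f$ is below a threshold $f_c$. Near $f_c$, its fluctuations at scale $\ell$ are expected to be of order $\ell^\zeta$, up to a correlation length $(f_c-f)^{-\nu}$. Larkin \cite{Larkin} studied the simplification in which $F_x$ does not depend on $h$. That model is linear and gives $\zeta=(4-d)_+/2$. For the true model, the functional renormalization group \cite{NSTL,NF,CLW} predicts a flat interface above dimension four, and below dimension four a positive exponent smaller than Larkin's. Simulations support these predictions \cite{RHK}; see \cite{Wiese} for a survey.

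Mathematical work has mostly concerned the existence of the two phases. Dirr, Dondl and Scheutzow \cite{DDS} proved pinning at small forces, and depinning and ballistic motion are studied in \cite{CDL,BT,DS}. Much more is known about \emph{ground states}: see Dario, Harel and Peled \cite{DHP} for the random-field case, and Dembin, Elboim, Hadas and Peled \cite{DEHP}, who prove localization in dimensions $d\ge5$. The state selected by (\ref{qew}) does not minimize the energy, however, and we know of no published bound on its roughness at threshold. The difficulty is that changing the medium at one site can launch an avalanche that displaces the whole interface, so bounded difference inequalities do not apply directly.

We show that avalanches nevertheless cannot make the interface rougher than Larkin's. This holds in every geometry, at every strength of the disorder, and for any correlations in the height direction.

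\subsection{Setup}

\paragraph{Elasticity.} Let $V$ be a finite set. An \emph{elastic matrix} is an invertible matrix $L$ on $V$ whose off-diagonal entries are non-positive and whose inverse $G$ has non-negative entries. Symmetry is not required. We write $(e_x)$ for the canonical basis of $\R^V$ and $\one$ for the all-ones vector. Inequalities between vectors are coordinatewise.

\begin{example}[Lattice interfaces]\label{ex:lattice}
Fix $\alpha\in(0,2]$. For $x\in\Z^d\setminus\{0\}$, set $J(x)=|x|^{-d-\alpha}$ if $\alpha<2$, and $J(x)=\one_{\{|x|=1\}}$ if $\alpha=2$. Let
\[
(\cL u)_x:=\sum_{y\ne x}J(y-x)(u_x-u_y),
\]
so that $\cL=-\Delta$ when $\alpha=2$. For $\mu\ge0$ and finite $V\subset\Z^d$, the principal submatrix of $\mu+\cL$ on $V$ is elastic. Its inverse is the Green function of the walk with jump rates $J$, killed at rate $\mu$ and upon leaving $V$.
\end{example}

\paragraph{Disorder.} The \emph{landscape} $F=(F_x)$ consists of independent copies of a stationary process on $\R$ with continuous paths. We allow two types, and attach a number $\sigma>0$ to each:
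\begin{itemize}
\item \emph{bounded} landscapes, which take values in $[0,b]$, with $\sigma:=b/2$;
\item \emph{Gaussian} landscapes, with $\sigma^2:=\mathrm{Var}(F_x(0))$.
\end{itemize}
We write $F(u)$ for the vector $(F_x(u_x))_x$. For a vector $\phi$, the shifted landscape $F^\phi_x(h):=F_x(h+\phi_x)$ has the same law as $F$.

\paragraph{Pinned states.} Given a force $a\in\R^V$, we call $u\in\R^V$ \emph{pinned} if
\[
Lu+F(u)\ge a.
\]
There is a least pinned state $u(a,F)$, and it satisfies this inequality with equality (Lemma \ref{lm:least}). By Middleton's no-passing rule \cite{Middleton}, it is the place where an interface arriving from far below comes to rest. It obeys the \emph{statistical tilt symmetry} \cite{SVBO,NF}:
\begin{equation}\label{tilt}
u(a+L\phi,F)=\phi+u(a,F^\phi).
\end{equation}
In particular, the law of $u(a,F)-Ga$ does not depend on $a$.

\paragraph{Larkin's model.} If each $F_x$ is a constant $\xi_x$, then $u=G(a-\xi)$. For Gaussian $\xi$, a linear statistic $\ip{w}{u}$ is then Gaussian with variance $\sigma^2\|G^\top w\|_2^2$. To compare other landscapes with this one, we call a random variable $X$ \emph{$v$-subgaussian} if
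\[
\E\,e^{\theta(X-\E X)}\le e^{v\theta^2/2}\qquad\text{for all }\theta\in\R.
\]
This implies $\mathrm{Var}(X)\le v$ and $\PP(|X-\E X|>t)\le2e^{-t^2/(2v)}$.

\subsection{Main results}

\paragraph{Heights.} Our main theorem says that Larkin's model is the worst case.

\begin{theorem}[Larkin bound]\label{th:height}
For every elastic matrix, every force $a$ and every $w\ge0$, the variable $\ip{w}{u(a,F)}$ is $\sigma^2\|G^\top w\|_2^2$-subgaussian. In particular,
\[
\mathrm{Var}\big(u_x(a,F)\big)\le\sigma^2\sum_{y\in V}G(x,y)^2.
\]
\end{theorem}

Gaussian landscapes that are constant in $h$ give equality.

\paragraph{Critical force of a sample.} Let $\mathsf L$ be the Laplacian of a connected, undirected, weighted graph on $V$, such as a torus. Given a non-empty compact interval $I$, the largest uniform force that can be sustained with mean height $\bar u:=\ip{\one}{u}/|V|$ in $I$ is
\[
f_I:=\max_{u\colon \bar u\in I}\ \min_{x\in V}\big\{(\mathsf Lu)_x+F_x(u_x)\big\}.
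\]
The sample-to-sample fluctuations of such thresholds are studied numerically in \cite{BR}.

\begin{theorem}[Self-averaging]\label{th:force}
For every graph and every interval $I$, the critical force $f_I$ is $(\sigma^2/|V|)$-subgaussian.
\end{theorem}

\paragraph{Approach to the threshold.} We next consider Example \ref{ex:lattice} on the whole lattice, with a bounded landscape. The usual way to keep the interface near threshold is to pull it with a weak spring \cite{RLW}. For $\mu\in(0,1/2]$ and $f\in\R$, let $u^{\mu,f}$ be the least bounded function on $\Z^d$ such that $(\mu+\cL)u+F(u)\ge f$. The mean pinning force
\[
f_\mu:=\E\,F_0(u_0^{\mu,f})
\]
does not depend on $f$ (see Section \ref{sec:spring}). The spring cuts off correlations at the length $\ell:=\mu^{-1/\alpha}$. Let $G_\mu:=(\mu+\cL)^{-1}$ and $\Lambda(\mu):=\|G_\mu(0,\cdot)\|_2$. The Fourier symbol of $\cL$ is of order $|k|^\alpha$ on $[-\pi,\pi]^d$, so Plancherel's identity gives
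\begin{equation}\label{Lambda}
\Lambda(\mu)\asymp
\begin{cases}
\ell^{\alpha-d/2}&\text{if }d<2\alpha,\\
\sqrt{\log\ell}&\text{if }d=2\alpha,\\
1&\text{if }d>2\alpha.
\end{cases}
\end{equation}
Constants denoted by $C$ depend only on $d$, $\alpha$ and $\sigma$, and may change from line to line.

\begin{theorem}[Roughness and finite-size correction]\label{th:spring}
The height $u_0^{\mu,f}$ is $\sigma^2\Lambda(\mu)^2$-subgaussian. Moreover, $f_c:=\lim_{\mu\to0}f_\mu$ exists, and
\[
|f_c-f_\mu|\le C\mu\,\Lambda(\mu)\sqrt{\log(1/\mu)}.
\]
\end{theorem}

\paragraph{Constant force.} As in \cite{DDS}, we say that (\ref{qew}) is \emph{pinned at force $f$} if some $u\colon\Z^d\to[0,\infty)$ satisfies $-\Delta u+F(u)\ge f$. Such a function is a barrier for the interface started flat. The next result identifies $f_c$ as the pinning threshold, and bounds how far the interface can travel just below it.

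\begin{theorem}[Height below threshold]\label{th:constant}
Let $\alpha=2$ and let the landscape be bounded. Assume that the restrictions of $F_0$ to any two sets at distance at least $1$ are independent. If $f>f_c$, then almost surely the model is not pinned. If $f=f_c-\delta$ with $\delta\in(0,1/2]$, then almost surely it is pinned, and the least barrier $U$ satisfies
\[
\E\,U_0\le C\times
\begin{cases}
\delta^{-(4-d)/d}\,\log^{2/d}(1/\delta)&\text{if }d\le3,\\
\log(1/\delta)&\text{if }d=4,\\
\sqrt{\log(1/\delta)}&\text{if }d\ge5.
\end{cases}
\]
\end{theorem}

\subsection{Examples}

\paragraph{The total pinning force.} In Example \ref{ex:lattice}, the vector $w:=L^\top\one$ is non-negative. We have $G^\top w=\one$ and $\ip{w}{u}=\ip{\one}{a-F(u)}$, so Theorem \ref{th:height} gives the following.

\begin{corollary}[No amplification of disorder]\label{co:total}
In Example \ref{ex:lattice}, the least pinned state satisfies
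\[
\mathrm{Var}\Big(\sum_{x\in V}F_x(u_x)\Big)\le\sigma^2|V|.
\]
\end{corollary}

In the language of \cite{RLW,Wiese}, the renormalized correlator of a Gaussian medium, evaluated at the origin, never exceeds the bare one.

\paragraph{Boxes.} Let $L=-\Delta$ on $V=\{-n,\dots,n\}^d$ with zero boundary values. Let $F_x$ be white noise convolved with a fixed smooth probability density supported in $[-1,1]$. Write $u=u(a,F)$ and $m=\E u$, and consider the width
\[
W_n:=\E\max_{x\in V}|u_x-m_x|.
\]
With $\mu=n^{-2}$, we have $G=(\mathrm{Id}+\mu G)(\mu+L)^{-1}$. The first factor has bounded operator norm, and the second is entrywise at most $G_\mu$. Hence $\|G(x,\cdot)\|_2\le C\Lambda(n^{-2})$. Theorem \ref{th:height} and a union bound then give $W_n\le C\Lambda(n^{-2})\sqrt{\log n}$.

A lower bound comes from the classical change of measure of Chayes, Chayes, Fisher and Spencer \cite{CCFS}, whose consequence $\zeta\ge(4-d)/3$ is well known in physics \cite{NF}. Set $H:=\max(1,10W_n)$ and $\delta:=(100|V|H)^{-1/2}$. At each site $x$, add the constant $\delta$ to the white noise on $[m_x-H-1,m_x+H+1]$, and call the new landscape $\widetilde F$. The relative entropy of this change is at most $|V|\delta^2(H+1)\le1/50$. By Pinsker's inequality, the laws of $F$ and $\widetilde F$ are within $1/10$ in total variation.

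With probability at least $9/10$, we have $\max_x|u_x-m_x|\le H$. On this event, $u$ is pinned for the force $a+\delta\one$ in the landscape $\widetilde F$. Therefore
\[
\PP\big(u_0(a+\delta\one,F)\le m_0+H\big)\ge8/10.
\]
By (\ref{tilt}), the same variable is at least $m_0-H+\delta(G\one)_0$ with probability at least $9/10$. Thus $\delta(G\one)_0\le2H$. Comparison with $(n^2-|x|^2)/(2d)$ gives $(G\one)_0\ge n^2/(2d)$, so $H^3\ge n^{4-d}/C$.

\begin{corollary}[The upper critical dimension is four]\label{co:box}
In this model, for all large $n$,
\[
\begin{aligned}
C^{-1}n^{(4-d)/3}\le W_n&\le Cn^{(4-d)/2}\sqrt{\log n}&&\text{if }d\le3,\\
W_n&\le C\log n&&\text{if }d=4,\\
W_n&\le C\sqrt{\log n}&&\text{if }d\ge5.
\end{aligned}
\]
For $d\ge5$, moreover, $\mathrm{Var}(u_x)\le C$ uniformly in $n$ and $x$.
\end{corollary}

\paragraph{High dimensions.} Let $d>2\alpha$. The function $u^{\mu,f_\mu}$ is centered and solves $(\mu+\cL)u+F(u)=f_\mu$. By Theorem \ref{th:spring}, its coordinates are uniformly subgaussian, so the pairs $(F,u^{\mu,f_\mu})$ are tight as $\mu\to0$. The equation passes to any weak limit, because $(F,u)\mapsto F_x(u_x)$ is continuous and the tail of the series defining $\cL$ is uniformly small in $L^1$.

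\begin{corollary}[A flat critical interface]\label{co:flat}
If $d>2\alpha$, every bounded landscape admits a translation-invariant coupling with a function $u\colon\Z^d\to\R$ such that $\cL u+F(u)=f_c$ everywhere and $u_0$ is centered and $C$-subgaussian.
\end{corollary}

\subsection{Implications for critical exponents}

Define the roughness exponent $\zeta$ as the growth rate in $\ell$ of the standard deviation of $u^{\mu,f}_0$, and $1/\nu$ as the decay rate of $|f_c-f_\mu|$. We do not prove that these rates exist as limits. With upper limits for $\zeta$ and $\nu$, Theorem \ref{th:spring} reads
\[
\zeta\le\Big(\alpha-\frac d2\Big)_+,\qquad \nu\le\max\Big(\frac2d,\frac1\alpha\Big).
\]
For $d\ge2\alpha$, the right-hand sides are the predicted mean-field values. For $\alpha=2$ and $d=1,2,3$, the bounds on $\zeta$ are $3/2$, $1$ and $1/2$, against measured values of about $1.25$, $0.75$ and $0.35$ \cite{RHK}. For crack fronts ($d=\alpha=1$), the bound is $1/2$ and the measured value is about $0.39$ \cite{RK}.

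We do not prove the predicted strict inequality $\zeta<\alpha-d/2$ for $d<2\alpha$. That would have to use decorrelation in the height direction, since Theorem \ref{th:height} is sharp without it. The strict inequality is the analogue of the hyperuniformity conjecture for activated random walks \cite{LS}. Our theorems do not cover that model, whose random jumps produce a noise that is not stationary in the height.

\section{Proofs}

Section \ref{sec:reduction} reduces Theorems \ref{th:height} and \ref{th:force} to a single statement about monotone functions with a tilt symmetry. Section \ref{sec:average} proves that statement and is the heart of the paper. Sections \ref{sec:finite}, \ref{sec:spring} and \ref{sec:constant} deduce the four theorems.

\subsection{Reduction to response functions}\label{sec:reduction}

Almost surely, our landscapes satisfy $F_x(h)=o(|h|)$. In the Gaussian case, this follows from stationarity, the integrability of $\sup_{[0,1]}|F_x|$ and the Borel--Cantelli lemma. The following deterministic facts are standard.

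\begin{lemma}[Least pinned state]\label{lm:least}
Suppose that each $F_x$ is continuous and $o(|h|)$. Then there is a least pinned state $u(a,F)$. It solves $Lu+F(u)=a$ and satisfies (\ref{tilt}). Moreover, $u(a',F')\le u(a,F)$ whenever $a'_x\le a_x-\|F_x-F'_x\|_\infty$ for all $x$.
\end{lemma}

\begin{proof}
The state $u^0:=tG\one$ is pinned for large $t$. If $u_x\le v_x$, then $(L(u\wedge v))_x\ge(Lu)_x$, so the minimum of two pinned states is pinned. A pinned state $u\le u^0$ satisfies
\begin{equation}\label{compact}
G(a-F(u))\le u\le u^0.
\end{equation}
By sublinearity, these states form a compact set. One that minimizes $\sum_xu_x$ lies below every pinned state. If its inequality were strict at some site, we could lower that coordinate slightly and remain pinned, so equality holds.

Next, $u$ is pinned for $(a+L\phi,F)$ if and only if $u-\phi$ is pinned for $(a,F^\phi)$, which gives (\ref{tilt}). Finally, under the last hypothesis, every state pinned for $(a,F)$ is pinned for $(a',F')$.
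\end{proof}

Until the end of Section \ref{sec:average}, we assume that the landscape takes values in some interval $[-K,K]$. We write $\Omega:=C(\R,[-K,K])^V$, with the Borel $\sigma$-field of locally uniform convergence. We also assume the following one-site estimate.
\begin{quote}
(H) If $\Phi$ is measurable and $1$-Lipschitz for the uniform norm, then $\Phi(F_x)$ is $\sigma^2$-subgaussian.
\end{quote}

\begin{lemma}[One-site estimate]\label{lm:onesite}
Property (H) holds for bounded landscapes, and for Gaussian landscapes truncated to $[-K,K]$.
\end{lemma}

\begin{proof}
In the bounded case, $\Phi(F_x)$ lies in an interval of length $b$, and Hoeffding's lemma \cite{Hoeffding} applies.

In the Gaussian case, truncation is a contraction, so we may regard $\Phi$ as a bounded $1$-Lipschitz function of the original process. Expand the centered process as $\sum_i\xi_ih_i$, where $(h_i)$ is an orthonormal basis of its Cameron--Martin space and the $\xi_i$ are independent standard normal variables. Since $\|\sum_it_ih_i\|_\infty\le\sigma\|t\|_2$, the conditional expectation of $\Phi$ given $\xi_1,\dots,\xi_n$ is a $\sigma$-Lipschitz function on $\R^n$. Such a function of a standard Gaussian vector is $\sigma^2$-subgaussian \cite{Ledoux}. We conclude by letting $n\to\infty$.
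\end{proof}

Fix a vector $g\in(0,\infty)^V$. A function $Y\colon\R^V\times\Omega\to\R$, measurable in its second argument, is a \emph{$g$-response} if:
\begin{enumerate}[(R1)]
\item $Y(a,F)-\ip ga$ is bounded;
\item for every $z\in\R^V$, there is $\phi\in\R^V$ such that $Y(a+z,F)=\ip gz+Y(a,F^\phi)$ for all $a,F$;
\item $Y(a',F')\le Y(a,F)$ whenever $a'_x\le a_x-\|F_x-F_x'\|_\infty$ for all $x$.
\end{enumerate}

\begin{prop}[Concentration of responses]\label{pr:response}
If $Y$ is a $g$-response, then $Y(a,F)$ is $\sigma^2\|g\|_2^2$-subgaussian for every $a$.
\end{prop}

\subsection{Averaging a level set}\label{sec:average}

Changing $F_x$ may change $Y$ by a large amount. By (R3), however, it changes only by a bounded amount the force that must be applied \emph{at $x$} to bring $Y$ to a given level. We will therefore average the level set of $Y$ over $F_x$ along the direction $e_x$, and change direction at each step. The tilt symmetry makes these changes of direction free. The operation is a relative of Steiner symmetrization and of the fibre addition of convex sets \cite{McMullen}.

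Call a family $\cP=(\cP(F))_{F\in\Omega}$ of subsets of $\R^V$ \emph{admissible} if $\{F\colon a\in\cP(F)\}$ is measurable for each $a$, and:
\begin{enumerate}[(S1)]
\item there is $M<\infty$ such that $\{a\colon\ip ga\le-M\}\subseteq\cP(F)\subseteq\{a\colon\ip ga\le M\}$ for all $F$;
\item for every $z\perp g$, there is $\phi$ such that $a+z\in\cP(F)\iff a\in\cP(F^\phi)$ for all $a,F$;
\item if $a\in\cP(F)$ and $a'_x\le a_x-\|F_x-F'_x\|_\infty$ for all $x$, then $a'\in\cP(F')$.
\end{enumerate}
Taking $F'=F$ in (S3) shows that each $\cP(F)$ is a lower set. For $x\in V$, define
\[
T_x(a,F):=\sup\{t\in\R\colon a+te_x\in\cP(F)\}.
\]
The supremum may be taken over rational $t$, so $T_x$ is measurable in $F$. By (S1), we have $|\ip ga+g_xT_x(a,F)|\le M$.

\begin{lemma}[All directions are equivalent]\label{lm:direction}
The law of $g_xT_x(0,F)$ does not depend on $x$. We call it the \emph{threshold law} of $\cP$. If $\cP(F)$ does not depend on $F$, this law is a Dirac mass.
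\end{lemma}

\begin{proof}
By (S2) and stationarity, $\PP(a\in\cP(F))=S(\ip ga)$ for some function $S$. Since $\cP(F)$ is a lower set,
\[
\{g_xT_x(0,F)>s\}\subseteq\{(s/g_x)e_x\in\cP(F)\}\subseteq\{g_xT_x(0,F)\ge s\}.
\]
Hence $\PP(g_xT_x(0,F)>s)=S(s)$ for all but countably many $s$, and this determines the law. The last assertion is immediate.
\end{proof}

Let $\E_x$ denote integration over $F_x$, with the other coordinates held fixed. Define a new family by
\[
\cP^x(F):=\{a\in\R^V\colon\E_xT_x(a,F)\ge0\}.
\]

\begin{lemma}[One averaging step]\label{lm:step}
The family $\cP^x$ is admissible. It depends neither on $F_x$ nor on any coordinate on which $\cP$ does not depend. If $X$ and $X'$ have the threshold laws of $\cP$ and $\cP^x$, then $\E X=\E X'$ and
\[
\E\,e^{\theta X}\le e^{\theta^2\sigma^2g_x^2/2}\;\E\,e^{\theta X'}\qquad\text{for all }\theta\in\R.
\]
\end{lemma}

\begin{proof}
Measurability follows from Fubini's theorem, and the claim about dependence is clear. The bound $|\ip ga+g_xT_x|\le M$ survives averaging, which gives (S1).

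For $z$ and $\phi$ as in (S2), we have $T_x(a+z,F)=T_x(a,F^\phi)$. Because $F_x$ is stationary,
\[
(\E_xT_x)(a+z,F)=(\E_xT_x)(a,F^\phi),
\]
which is (S2) for $\cP^x$.

Now let $a,a',F,F'$ satisfy the inequalities in (S3). Write $F[\xi]$ for $F$ with its $x$-coordinate replaced by $\xi$. For every $\xi$ and $t$, property (S3) of $\cP$ gives
\[
a+te_x\in\cP(F[\xi])\ \Longrightarrow\ a'+te_x\in\cP(F'[\xi]).
\]
Thus $T_x(a',F'[\xi])\ge T_x(a,F[\xi])$. Integrating over $\xi$ proves (S3) for $\cP^x$.

Since $T_x(te_x,F)=T_x(0,F)-t$, we have $\sup\{t\colon te_x\in\cP^x(F)\}=\E_xT_x(0,F)$. By Lemma \ref{lm:direction}, we may read both threshold laws in the direction $e_x$, and take
\[
X=g_xT_x(0,F),\qquad X'=\E_xX.
\]
In particular, $\E X=\E X'$. Finally, (S3) shows that $T_x(0,F[\xi'])\ge T_x(0,F[\xi])-\|\xi-\xi'\|_\infty$. So $T_x(0,F)$ is a $1$-Lipschitz function of $F_x$, and (H) yields
\[
\E_xe^{\theta X}\le e^{\theta^2\sigma^2g_x^2/2}e^{\theta X'}.
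\]
Taking expectations concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:response}]
By (R1)--(R3), the family $\cP(F):=\{a\colon Y(a,F)\le0\}$ is admissible. By (R2),
\[
\PP(a\in\cP(F))=\PP\big({-Y(0,F)}\ge\ip ga\big),
\]
so its threshold law is the law of $X:=-Y(0,F)$. Apply Lemma \ref{lm:step} successively at all sites of $V$. The final family does not depend on $F$, so its threshold law is a Dirac mass. The mean is preserved at each step, so this mass sits at $\E X$. Multiplying the inequalities gives
\[
\E\,e^{\theta X}\le\exp\Big(\theta\,\E X+\frac{\theta^2\sigma^2}2\sum_{x\in V}g_x^2\Big).
\]
This proves the claim for $a=0$, and (R2) extends it to every $a$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:height} and \ref{th:force}}\label{sec:finite}

We first treat landscapes that take values in $[-K,K]$ and satisfy (H).

\paragraph{Heights.} Suppose that $w$ has positive entries. Then so does $g:=G^\top w$. Set $Y(a,F):=\ip w{u(a,F)}$. This is measurable, because $\{F\colon u(a,F)\le v\}$ is closed for every $v$, by compactness. Lemma \ref{lm:least} gives $Y=\ip g{a-F(u)}$, hence (R1). It also gives (R2), with $\phi=Gz$, and (R3). Proposition \ref{pr:response} therefore applies. For general $w\ge0$, apply this to $w+\varepsilon\one$ and let $\varepsilon\to0$.

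\paragraph{Critical force.} Take $g=\one$ and
\[
Y(a,F):=-|V|\max_{u\colon\bar u\in I}\ \min_{x\in V}\big(\mathsf Lu+F(u)-a\big)_x,
\]
so that $Y(0,F)=-|V|f_I$. The matrix $\mathsf L$ is a bijection of $\one^\perp$ and kills constants. Hence $\min_x(\mathsf Lu)_x\le-c\|u-\bar u\one\|_\infty$ for some $c>0$, and the maximum is attained.

Bounding the minimum by the average shows that $Y\ge\ip\one a-K|V|$. Choosing $u$ with $\mathsf Lu=a-\bar a\one$ shows that $Y\le\ip\one a+K|V|$. This is (R1). Property (R2) holds with the vector $\phi\perp\one$ that solves $\mathsf L\phi=z-\bar z\one$, and (R3) is clear. So $Y(0,F)$ is $\sigma^2|V|$-subgaussian, as required.

\paragraph{Gaussian landscapes.} Let $F^{[K]}$ be the truncation of $F$ to $[-K,K]$, and note that $|F^{[K]}|\le|F|$. For large $K$, the state $u^0$ of Lemma \ref{lm:least} is pinned for $F^{[K]}$. Then (\ref{compact}) confines the least pinned states for $F$ and for all these truncations to a common compact set. The bound on $\min_x(\mathsf Lu)_x$ does the same for the maximizers that define $f_I$. Consequently, in both theorems, the variable $X_K$ computed from $F^{[K]}$ almost surely equals the desired variable $X$ for all large $K$.

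By Lemma \ref{lm:onesite} and the previous paragraphs, each $X_K$ is subgaussian with the stated constant. The $X_K$ are also tight, so their means are bounded. Their exponentials are thus uniformly integrable, and the inequality passes to $X$. \qed

\subsection{Proof of Theorem \ref{th:spring}}\label{sec:spring}

In this section, ``pinned on $B$'' means that $(\mu+\cL)u+F(u)\ge f$ at every site of $B$. For a finite set $B\ni0$ and $c\in\R$, let $u^{B,c}$ be the least function that equals $c$ outside $B$ and is pinned on $B$. On $B$, this is the state of Lemma \ref{lm:least} for the matrix of Example \ref{ex:lattice} and the force
\[
a_x=f+c\sum_{y\notin B}J(y-x).
\]
We will use three facts.
\begin{enumerate}[(i)]
\item If $v$ is pinned on $B$ and $v\ge c$ outside $B$, then $v\ge u^{B,c}$. Indeed, lowering the values of $v$ outside $B$ keeps it pinned on $B$.
\item By Theorem \ref{th:height}, $u^{B,c}_0$ is $\sigma^2\Lambda(\mu)^2$-subgaussian, since the Green function of $B$ is at most $G_\mu$.
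\item By (\ref{tilt}), $\E u_0^{B,c}$ is an affine function of $c$. Its slope is the probability $\varepsilon_B$ that the walk started at $0$ and killed at rate $\mu$ leaves $B$ alive.
\end{enumerate}

\paragraph{Infinite volume.} Set $c_-:=(f-b)/\mu$ and $c_+:=f/\mu$. Since $0\le F\le b$, the maximum principle gives $c_-\le u^{B,c_\pm}\le c_+$, and shows that every bounded state pinned on $\Z^d$ is at least $c_-$. By (i), $u^{B,c_-}$ increases with $B$ and lies below every such state. Its limit is therefore $u^{\mu,f}$, and it solves
\begin{equation}\label{infinite}
(\mu+\cL)u+F(u)=f.
\end{equation}
The first assertion of the theorem now follows from (ii) by bounded convergence.

Shifting all heights by a constant shows that $f_\mu$ does not depend on $f$. Taking expectations in (\ref{infinite}) and using translation invariance, we get $\E u_0^{\mu,f}=(f-f_\mu)/\mu$.

The function $u^{B,c_+}$ is pinned on all of $\Z^d$, because outside $B$ it equals its maximum $c_+$. Hence $u^{B,c_+}\ge u^{\mu,f}$. Together with (iii), this yields
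\begin{equation}\label{boundary}
\E u_0^{B,c}\ge\frac{f-f_\mu}\mu-\Big(\frac f\mu-c\Big)\varepsilon_B\qquad\text{for all }c\le f/\mu.
\end{equation}

\paragraph{Choice of scales.} Let $\kappa:=\min(\alpha,1)/2$, and let $B_\mu$ be the centered cube of radius $R:=\lceil\mu^{-3/\kappa}\rceil$. To leave $B_\mu$, the walk must make jumps whose lengths, raised to the power $\kappa$, sum to at least $R^\kappa$. The expectation of that sum is $\mu^{-1}\sum_xJ(x)|x|^\kappa\le C/\mu$. By Markov's inequality,
\[
\varepsilon_{B_\mu}\le C\mu^2.
\]
Set
\[
H=H(\mu):=A\,\Lambda(\mu)\sqrt{\log(1/\mu)}.
\]
Since $|B_\mu|\le\mu^{-C}$, we may choose the constant $A$ so that $H\ge1$ and every $4\sigma^2\Lambda(\mu)^2$-subgaussian variable $X$ satisfies
\begin{equation}\label{union}
\PP(|X-\E X|>H)\le\mu^2/|B_\mu|.
\end{equation}

\begin{lemma}[Changing the spring]\label{lm:spring}
If $\mu,\mu'\in(0,1/2]$ and $\mu/2\le\mu'\le2\mu$, then $|f_\mu-f_{\mu'}|\le C\mu H(\mu)$.
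\end{lemma}

\begin{proof}
Let $v:=u^{\mu',f_{\mu'}}$. This function is centered and bounded below by $-2b/\mu$. Plancherel's identity gives $\Lambda(\mu')\le2\Lambda(\mu)$. So, by (\ref{union}), we have $|v|\le H$ on $B:=B_\mu$ with probability at least $3/4$. On this event, at every site of $B$,
\[
(\mu+\cL)v+F(v)=f_{\mu'}+(\mu-\mu')v\ge f_{\mu'}-\mu H=:f.
\]
Take $c:=\min(-2b/\mu,f/\mu)$. By (i), $u_0^{B,c}\le v_0\le H$ with probability at least $3/4$. By (ii) and (\ref{union}), it follows that $\E u_0^{B,c}\le2H$.

On the other hand, $f/\mu-c\le3b/\mu$, so (\ref{boundary}) gives
\[
\E u_0^{B,c}\ge\frac{f_{\mu'}-f_\mu}\mu-H-C\mu.
\]
Thus $f_{\mu'}-f_\mu\le C\mu H$. We conclude by exchanging $\mu$ and $\mu'$, since $H(\mu')\le CH(\mu)$.
\end{proof}

By (\ref{Lambda}), we have $\sum_{k\ge0}2^{-k}\mu H(2^{-k}\mu)\le C\mu H(\mu)$, and the right-hand side vanishes as $\mu\to0$. Lemma \ref{lm:spring} therefore shows that $f_\mu$ converges, and that $|f_c-f_\mu|\le C\mu H(\mu)$. \qed

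\subsection{Proof of Theorem \ref{th:constant}}\label{sec:constant}

\paragraph{Above threshold.} Let $f>f_c$, so that $f>0$. A non-negative barrier $v$ satisfies $(\mu-\Delta)v+F(v)\ge f$ for every $\mu>0$. By (i), we have $v_0\ge u_0^{B_\mu,0}$. By (\ref{boundary}), the right-hand side has mean at least $(f-f_c-o(1))/\mu$ as $\mu\to0$. Its standard deviation is at most $\sigma\Lambda(\mu)=o(1/\mu)$. It therefore tends to infinity in probability, and almost surely no barrier exists.

\paragraph{Below threshold.} Following \cite{DDS}, we glue local barriers along a Lipschitz surface. We use two results on percolation in $\Z^{d+1}$.
\begin{itemize}
\item For every $k$ and $p<1$, each $k$-dependent site percolation whose marginals are close enough to $1$ dominates Bernoulli$(p)$ percolation \cite{LSS}.
\item In Bernoulli$(p)$ percolation with $p$ close enough to $1$, there is almost surely a function $N\colon\Z^d\to\{1,2,\dots\}$ such that every site $(z,N(z))$ is open and $|N(z)-N(z')|\le\|z-z'\|_1$. Moreover, $N(0)$ has an exponential tail \cite{DDGHS}.
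\end{itemize}

By monotonicity in $f$, we may assume that $\delta$ is small. Theorem \ref{th:spring} provides a constant $C_0$ with $|f_c-f_\mu|+\mu H(\mu)\le C_0\mu H(\mu)$. Let $\mu$ be the largest power of $1/2$ such that $C_0\mu H(\mu)\le\delta/2$. Then $\mu H(\mu)\asymp\delta$. By (\ref{Lambda}), $H=H(\mu)$ is of the order stated in the theorem, so it suffices to prove that $\E U_0\le CH$.

Set $r:=\lceil\sqrt{H/\delta}\rceil$, so that $H\le\delta r^2\le4H$, and let $D:=8d^2$. For $z\in\Z^d$ and $n\in\Z$, define
\[
Q_z:=\{x\in\Z^d\colon\|x-rz\|_\infty\le Dr\},\qquad P^{z,n}_x:=nH+\frac\delta{4d}|x-rz|^2.
\]
Declare $(z,n)$ \emph{open} if there is a function $v$ on $Q_z$ such that $|v-P^{z,n}|\le H$ on $Q_z$ and $-\Delta v+F(v)\ge f_c-\delta$ in the interior of $Q_z$.

\begin{lemma}[Local barriers]\label{lm:local}
For small $\delta$, each site is open with probability at least $1-\mu^2$. The range of dependence of this percolation is bounded in terms of $d$ alone.
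\end{lemma}

\begin{proof}
Write $P=P^{z,n}$, and note that $\Delta P=\delta/2$. Let $w$ be the centered state $u^{\mu,f_\mu}$ computed in the shifted landscape $F^P$, which has the same law as $F$. By (\ref{infinite}), the function $v:=P+w$ satisfies
\[
-\Delta v+F(v)=f_\mu-\mu w-\delta/2.
\]
This is at least $f_c-\delta$ wherever $|w|\le H$. Since $r\le C\mu^{-1/2}$, we have $|Q_z|\le|B_\mu|$ for small $\delta$. So (\ref{union}) shows that $|w|\le H$ on $Q_z$ with probability at least $1-\mu^2$.

The state of $(z,n)$ depends only on the values $F_x(h)$ with $x\in Q_z$ and $(n-1)H\le h\le(n+1+D^2)H$. As $H\ge1$, the second claim follows from the assumption on $F_0$.
\end{proof}

For small $\delta$, the two percolation results thus give an open surface $N$ with $\E N(0)\le C$. Let $v^z$ be a function witnessing that $(z,N(z))$ is open, and set
\[
v_x:=\min\{v^z_x\colon z\in\Z^d,\ x\in Q_z\}.
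\]
Then $v\ge0$ and $v_0\le(N(0)+1)H$.

We claim that this minimum is never attained by an index $z$ for which $x$ lies on the boundary of $Q_z$. For such a pair, $|x-rz|\ge Dr$, so
\[
v^z_x\ge\Big(N(z)-1+\frac{D^2}{4d}\Big)H=(N(z)-1+16d^3)H.
\]
The index $z':=\lfloor x/r\rfloor$ satisfies $\|z-z'\|_1\le dD$ and $|x-rz'|^2\le dr^2$. Hence
\[
v^{z'}_x\le(N(z')+2)H\le(N(z)+2+8d^3)H<v_x^z,
\]
which proves the claim.

Thus each $x$ lies in the interior of some $Q_z$ with $v_x=v^z_x$. At the neighbors of $x$ we have $v\le v^z$, so
\[
-\Delta v_x+F_x(v_x)\ge-\Delta v^z_x+F_x(v^z_x)\ge f_c-\delta.
\]
Therefore $v$ is a barrier. The set of barriers is closed under minima and pointwise limits, so it has a least element $U$, and $\E U_0\le(\E N(0)+1)H\le CH$. \qed

\end{document}
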